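\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\X}{\mathcal X}

\title{The foliated complex Plateau problem is local.\\
Hartogs--Severi phenomena in affine and projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a compact cycle of dimension $n+2p-1$ in $\R^n\times\C^m$, $n\geq1$,
whose sections have zero $2p$-dimensional measure. We prove that it bounds a
real analytic family of holomorphic $p$-chains as soon as it does so near each
of its points. The Levi-flat annulus assumed by Henkin and Michel for $m=2$,
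$p=1$ is thus replaced by a necessary and sufficient condition, in every
dimension and codimension. In $\R^n\times\PP^m$, the same condition implies that
every section bounds a holomorphic chain. For $n=1$, the cycle then bounds a
compact piecewise real analytic family if and only if it is homologous to zero.
\end{abstract}

\noindent\textbf{Keywords}: foliated complex Plateau problem, Severi phenomenon,
holomorphic chains, Cousin problem

\noindent\textbf{Classification}: 32C25, 32C30, 32D15, 32V25

\section{Statements}

A closed oriented real curve $\gamma$ of $\C^m$ rarely bounds a complex curve.
By the work of Wermer~\cite{W} and of Harvey and Lawson~\cite{HL1}, it bounds a
holomorphic $1$-chain exactly when $\int_\gamma\varphi=0$ for every holomorphic
$1$-form $\varphi$. This moment condition is global. Indeed, a real analytic
curve lies in its complexification, so it bounds near each of its points
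whatever its moments are.

A real parameter changes the situation. Severi, Brown and Bochner found that the
Hartogs extension phenomenon holds in $\R^n\times\C$ for real analytic functions
which are holomorphic in the last variable. Henkin and Michel~\cite{HM} gave this
a geometric form. Throughout, $n\geq1$, $1\leq p<m$, $Y$ is $\C^m$ or $\PP^m$,
$E_t\subset Y$ is the section over $t$ of a set $E\subset\C^n\times Y$, and
$\HH^d$ is Hausdorff measure. An \textbf{annulus} is a locally closed real
analytic submanifold of $\R^n\times Y$ of dimension $n+2p$ which is transverse
to the fibres $\{t\}\times Y$ and whose sections are complex manifolds.

\medskip\noindent\textbf{Theorem} (Henkin--Michel~\cite[Th.~3]{HM}).
\emph{Let $m=2$ and $p=1$. Let $M\subset\R^n\times\C^2$ be a compact connected
oriented $C^1$ submanifold of dimension $n+1$ with sections of finite length.
Suppose that $M$ lies in a real analytic set whose local branches are annuli, and
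that it lies locally in one branch. Then $\pm[M]$ bounds a real analytic set of
finite volume whose sections are complex curves.}

\medskip
To our knowledge this theorem has not been improved since. For leaves of
dimension at least two, where maximal complexity replaces the moment condition,
Dolbeault, Tomassini and Zaitsev~\cite{DTZ} solve a problem with one real
parameter outside a closed null set of parameters. Lebl, Noell and
Ravisankar~\cite{LNR2} fill CR images of boundaries of domains in $\C^k\times\R$.

Lying in an annulus is not necessary for bounding. Our aim is to find the exact
condition, for all $m$ and $p$, and then to pass to projective space.

A \textbf{family} in an open subset of $\C^n\times Y$ is a holomorphic chain $Z$
of dimension $n+p$, with integer multiplicities of either sign, such that every
nonempty section of its support $|Z|$ has pure dimension $p$. Intersection with
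$\{t\}\times Y$ then defines a holomorphic $p$-chain $Z_t$. A
\textbf{Levi-flat chain} on an open set $U\subset\R^n\times Y$ is a germ of a
family along $U$. In this case $|Z|$ denotes the trace of the support on $U$. It
is a real analytic set of dimension $n+2p$, and it is an annulus outside a set of
lower dimension. We orient it by $dt_1\wedge\dots\wedge dt_n$ and the complex
orientation of the sections, and we regard $Z$ as a current of integration with
multiplicities. This current is the slice of the family by
$\operatorname{Im}t=0$. Slices of a real analytic cycle by a real analytic map
are cycles, and vary continuously, wherever the fibres have the expected
dimension~\cite[Th.~4.3]{Ha}. Hence $\partial Z=0$ in $U$, and $Z_t$ is continuous
in $t$.

By a \textbf{cycle} we now mean a closed current $T$ of dimension $n+2p-1$ in
$\R^n\times Y$ with compact support $M$. A \textbf{filling} of $T$ over $U$ is a
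Levi-flat chain $X$ on $U\setminus M$ such that $X$ and all its sections have
finite mass near each point of $U$, and such that the extension of $X$ by zero
satisfies $\partial X=T$ in $U$. We call $T$ \textbf{locally fillable} if it has a
filling over some neighbourhood of each point of $M$. These local fillings need
not be smooth, extend across $M$, or agree with one another. Our only hypothesis
on the support is
\begin{equation}\label{star}
\HH^{2p}(M_t)=0\quad\text{for every }t\in\R^n. \tag{$*$}
\end{equation}

\begin{theorem}[Local nature of the foliated Plateau problem]\label{T1}
Let $T$ be a cycle of $\R^n\times\C^m$ satisfying \eqref{star}. Then $T$ has a
filling $X$ over $\R^n\times\C^m$ with bounded support if and only if it is
locally fillable. In that case $X$ is the only filling of finite mass, and its
difference with any local filling extends across $M$ as a Levi-flat chain.

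If moreover $T=[M]$, where $M$ is a connected oriented $C^1$ submanifold, then
$X=\pm[\X]$, where $\X=|X|$ is a connected real analytic subset of
$(\R^n\times\C^m)\setminus M$ of finite volume. Its nonempty sections are complex
analytic sets of pure dimension $p$ and finite volume.
\end{theorem}

In an annulus, one side of $M$ is a local filling. We thus recover the theorem
of Henkin and Michel and extend it to all $m$ and $p$. When $M$ lies in a single
annulus, no hypothesis on its sections is needed.

\begin{corollary}[Hartogs--Severi phenomenon in any dimension]\label{C2}
Let $M\subset\R^n\times\C^m$ be a compact connected oriented submanifold of
dimension $n+2p-1$ and class $C^q$, $1\leq q\leq\omega$. Assume either that
\emph{(a)} $M$ lies in an annulus, or that \emph{(b)} $M$ satisfies \eqref{star}
and lies locally in annuli. Then $[M]$ has a unique filling of finite mass. This
filling is bounded and has the form $\pm[\X]$ of Theorem~\ref{T1}.

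Near each point of $M$, the set $\overline\X$ is the union of exactly one closed
side of $M$ in the annulus and of the support of a Levi-flat chain. In case
\emph{(b)}, it is a $C^q$ manifold with boundary $M$ near every point of $M$
outside a compact $\HH^{n+2p-1}$-null set.
\end{corollary}

\noindent\textbf{Remarks.}

\textbf{1.} Let $M\subset\R\times\C^m$ be a compact oriented real analytic surface
on which $t$ has finitely many critical points. Near any other point,
complexifying the sections gives an annulus. So whether $[M]$ has a bounded
filling is decided by the germs of $M$ at the critical points.

\textbf{2.} Theorem~\ref{T1} fails if \eqref{star} is dropped for just two values
of $t$, if local fillings are missing at just two points, or if they are only
$C^\infty$ in $t$. See Examples~2--4 in Section~\ref{Sex}.

\textbf{3.} Theorem~3 of \cite{HM} also asserts that $\X$ is coherent and that its
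singular set has finite $\HH^n$-measure. We omit these two assertions because
they fail in general (Example~7). What remains true is that $\X$ is the trace of
a complex analytic set.

\medskip
In $\PP^m$ a boundary is characterized by nonlinear conditions, due to Dolbeault
and Henkin~\cite{DH} and to Harvey and Lawson~\cite{HL2}.
Dolbeault~\cite[\S\S1 and 5.2]{D} asks for satisfactory geometric conditions in
the presence of a real parameter. The closest result we know is that of
Sarkis~\cite[Th.~3.2]{Sa}, for families of real curves in a disc-convex K\"ahler
manifold with $n$ \emph{complex} parameters. It says that if sufficiently many
sections of a maximally complex cycle bound, then the cycle bounds locally in the
parameter outside a closed $\HH^{2n-1}$-null set. For $n\geq2$ such a set could
contain all of $\R^n$. The next theorem gives an answer to Dolbeault's question
for locally fillable cycles of $\R^n\times\PP^m$. For such a cycle satisfying
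\eqref{star}, Lemma~\ref{Lrem} below shows that the currents $\partial X_t$,
where $X$ runs over the local fillings, glue to a current $T_t$ for every $t$.
For almost every $t$ it is the usual slice of $T$, up to the sign $(-1)^n$.

\begin{theorem}[Projective Hartogs--Severi phenomenon]\label{T3}
Let $T$ be a locally fillable cycle of $\R^n\times\PP^m$ satisfying \eqref{star}.
\begin{enumerate}
\item[(i)] Every point of $\R^n$ has a neighbourhood $B$ such that $T$ has a
filling over $(B\setminus\Sigma)\times\PP^m$, where $\Sigma\subset B$ is real
analytic of dimension at most $n-2$. In particular $\Sigma=\emptyset$ if $n=1$.
\item[(ii)] For every $t\in\R^n$, the section $T_t$ bounds a holomorphic
$p$-chain of $\PP^m\setminus M_t$ of finite mass.
\item[(iii)] Let $n=1$. Then $T$ is homologous to zero if and only if
$T=\partial X$ for a compactly supported current $X$ of finite mass which is a
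filling of $T$ outside finitely many fibres $\{t\}\times\PP^m$ and has no mass on
these fibres.
\end{enumerate}
\end{theorem}

The exceptional fibres in (iii) cannot be avoided (Example~5). If the local
fillings lie in $\R^n\times Y'$, with $Y'$ a closed analytic subset of $Y$, the
chains in Theorem~\ref{T1} and in (i), (ii) can be taken there too. So
Theorem~\ref{T1} provides fillings in all Stein manifolds, and (i), (ii) hold in
all projective manifolds. On the other hand, (ii) fails on a Hopf surface
(Example~6). We settle neither the case of nonprojective compact K\"ahler
manifolds nor the analogue of (iii) for $n\geq2$.

The proofs treat the differences of local fillings as the data of a Cousin
problem, which Newton sums turn into additive Cousin problems. Recovering a chain
from its Newton sums goes back to \cite{HL1}, and continuing the moment condition
analytically in $t$ is the idea of \cite{HM}. In $\PP^m$ the sums are known only
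up to polynomials, as in \cite{DH,HL2}. We choose these polynomials by means of
the Nullstellensatz.

\section{Proofs of the results}

\subsection{Proof of Theorem~\ref{T1}}

Put $r=m-p$. A \textbf{multigraph} over a complex manifold $S$ is a holomorphic
chain $C$ of $S\times\C^r$, of dimension $\dim S$, whose support is proper over
$S$. Its fibre over $s$ is a $0$-cycle $\sum k_j[x_j]$. Its \textbf{moments}
\[
C^a(s)=\sum_j k_jx_j^a,\qquad a\in\mathbb N^r,
\]
are holomorphic in $s$, are additive in $C$, and determine $C$. Effective
multigraphs of degree $d$ correspond to holomorphic maps
$S\to\operatorname{Sym}^d\C^r$; see \cite{B,C} for these facts. Near any point, in
suitable linear coordinates $(\zeta,w)\in\C^p\times\C^r$, a family is a multigraph
over a domain of the variables $(t,\zeta)$, and its sections are obtained by
fixing $t$ in the moments. Therefore
\begin{equation}\label{ae}
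\text{a Levi-flat chain whose sections vanish for almost every $t$ is zero.}
\end{equation}

Our first lemma is an algebraic variant of the rationality argument of
\cite{HL1}.

\begin{lemma}\label{Lalg}
Let $(\sigma_a)_{a\in\mathbb N^r}$ be meromorphic functions on a connected complex
manifold $S$, and let $K_0$ be the field they generate over $\C$. Suppose that,
in some field $F\supset K_0$,
\[
\sigma_a=\sum_{j=1}^\rho k_jx_j^a\quad\text{for all }a,
\qquad\text{with } x_j\in F^r,\ k_j\in\mathbb Z .
\]
Then the $\sigma_a$ are the moments of a multigraph over the complement of a
proper analytic subset of $S$, and its support has analytic closure in
$S\times\PP^r$. If all the $\sigma_a$ are holomorphic, they are the moments of a
multigraph over $S$.

The hypothesis holds whenever the $\sigma_a$ are the moments of a multigraph over
some nonempty open subset of $S$.
\end{lemma}

\begin{proof}
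We may assume that $F$ is algebraically closed, the $x_j$ are distinct and the
$k_j$ are nonzero. By interpolation, a $0$-cycle of $F^r$ is determined by its
moments. So every automorphism of $F$ over $K_0$ permutes the $x_j$ and preserves
the $k_j$. In characteristic zero the fixed field of these automorphisms is
$K_0$. Hence the polynomials
\[
\Phi^\pm(u_0,u)=\prod_{\pm k_j>0}(u_0+u\cdot x_j)^{|k_j|}
\]
have meromorphic coefficients. These coefficients satisfy the equations of
$\operatorname{Sym}^{d_\pm}\C^r$, where $d_\pm=\deg\Phi^\pm$ and the symmetric
product is embedded as the variety of products of $d_\pm$ forms $u_0+u\cdot x$.
Outside their poles they therefore define effective multigraphs $C^\pm$. Power
sums are universal polynomials in the coefficients, so $C^+-C^-$ has moments
$\sigma_a$. The support of $C^\pm$ is given by the equations
$\Phi^\pm(-u\cdot w,u)=0$, $u\in\C^r$. Clearing denominators locally and
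homogenizing in $w$ shows that its closure in $S\times\PP^r$ is analytic.

Now suppose that the $\sigma_a$ are holomorphic, and fix $s\in S$. Two extensions
of $K_0$ embed in a common one, so we may assume $\OO_{S,s}\subset F$. Given $j$,
choose $f=\sum_b f_bw^b\in F[w]$ with $f(x_j)=1/k_j$ and $f(x_i)=0$ for $i\neq j$.
Then $x_j^a=\sum_b f_b\sigma_{a+b}$ for every $a$. Thus the ring $\OO_{S,s}[x_j]$
lies in the finite module $\sum_b\OO_{S,s}f_b$. As $\OO_{S,s}$ is Noetherian, the
coordinates of $x_j$ are integral over it. As it is integrally closed, the
coefficients of $\Phi^\pm$ are holomorphic at $s$.

For the last assertion, note that over a suitable small ball a multigraph is a
combination of holomorphic graphs. Take for $F$ the field of meromorphic
functions on this ball.
\end{proof}

Harvey and Shiffman~\cite{HS} proved that a closed locally rectifiable current of
bidimension $(p,p)$ with $\HH^{2p+1}$-null support is a holomorphic chain.
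Suppose that $\HH^{2p}(M_t)=0$ for almost every $t$. Let $Z$ be a Levi-flat chain
on $U\setminus M$, of locally finite mass in $U$, whose extension by zero is
closed. Almost every slice of $Z$ is closed and has locally finite mass, so
\begin{equation}\label{hs}
Z_t\text{ is a holomorphic chain of }U_t\text{ for almost every }t.
\end{equation}
The next proof uses an argument familiar from the theory of separate
analyticity; compare \cite{Si}.

\begin{lemma}\label{Lrem}
If \eqref{star} holds, such a chain $Z$ extends uniquely to a Levi-flat chain on
$U$.
\end{lemma}

\begin{proof}
By \eqref{star}, no nonzero Levi-flat chain is supported in $M$. This gives
uniqueness, so it suffices to extend $Z$ near a point $(t_0,z_0)\in M\cap U$.

The set $E=(M\cap U)\cup|Z|$ is closed in $U$, and $\HH^{2p+1}(E_{t_0})=0$. Almost
every complex $r$-plane through $z_0$ then meets $E_{t_0}$ in an $\HH^1$-null
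set~\cite{Sh}. Take coordinates $(\zeta,w)$ centred at $z_0$ in which
$\{\zeta=0\}$ is such a plane. We can then choose a ball $W\subset\C^r$ about $0$,
a polydisc $O=\{\|\zeta\|_\infty<2\delta\}$ and a neighbourhood $B$ of $t_0$ such
that $\overline B\times\overline O\times\overline W\subset U$ and $E$ misses
$\overline B\times\overline O\times\partial W$. We restrict $Z$ to $w\in W$.

By \eqref{star}, there is $\zeta^*$ with $\|\zeta^*\|_\infty<\delta/2$ such that
$\{(t_0,\zeta^*)\}\times\overline W$ misses $M$. So $Z$ defines a multigraph over
$D\times\{\|\zeta-\zeta^*\|_\infty<\varepsilon\}$, for some $\varepsilon<\delta$
and some polydisc $D\subset\C^n$ centred at $t_0$ with $D\cap\R^n\subset B$.
Write its moments as
\[
\sigma_a(t,\zeta)=\sum_b c_{a,b}(t)(\zeta-\zeta^*)^b .
\]
By \eqref{hs}, for almost every real $t\in D$ the chain $Z_t$ is a multigraph
over the whole of $O$. Its number of sheets, counted with the absolute values of
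the multiplicities, can be read near $\zeta^*$. It is therefore bounded
independently of $t$. Since $W$ is bounded, Cauchy's inequalities and continuity
give constants $\kappa_a$ such that
\[
|c_{a,b}|\leq\kappa_a\varepsilon^{-|b|}\ \text{ on }D,\qquad
|c_{a,b}|\leq\kappa_a\delta^{-|b|}\ \text{ on }D\cap\R^n .
\]
Apply the two-constants theorem in each variable $t_i$. It yields a polydisc
$D_0\ni t_0$, depending only on $D$ and $\delta/\varepsilon$, on which
$|c_{a,b}|\leq\kappa_a(2/\delta)^{|b|}$. So all the $\sigma_a$ extend
holomorphically to $D_0\times\{\|\zeta-\zeta^*\|_\infty<\delta/2\}$, which
contains $(t_0,0)$. By Lemma~\ref{Lalg} they are the moments of a multigraph
there. Almost all its real sections coincide with those of $Z$, so it extends $Z$
by \eqref{ae}.
\end{proof}

Let $T$ be a locally fillable cycle of $\R^n\times Y$ satisfying \eqref{star}.
Cover $M$ by finitely many open sets $U_\alpha\Subset\R^n\times Y$, $\alpha\geq1$,
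carrying fillings $X_\alpha$. Put $U_0=(\R^n\times\PP^m)\setminus M$ and $X_0=0$.
By Lemma~\ref{Lrem}, the difference $X_\alpha-X_\beta$ extends to a Levi-flat
chain $Z_{\alpha\beta}$ on $U_\alpha\cap U_\beta$. These chains form a cocycle,
and their supports lie in a compact subset of $\R^n\times Y$.

A \textbf{solution} on an open set $G$ is a collection of Levi-flat chains
$Z_\alpha$ on $G\cap U_\alpha$ such that
\[
Z_\alpha-Z_\beta=Z_{\alpha\beta}.
\]
Two solutions differ by a Levi-flat chain on $G$. Given a solution, the chains
$X_\alpha-Z_\alpha$ glue to a filling of $T$ over $G$, because the $Z_\alpha$ are
closed and give no mass to $M$. If the $X_\alpha$ lie in $\R^n\times Y'$, then
discarding the components of the $Z_\alpha$ not contained in $\C^n\times Y'$ gives
another solution. This justifies the remark on subvarieties made after
Theorem~\ref{T3}.

To construct solutions we need a projection which is finite everywhere on the
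cocycle. Results of this kind are classical; we include a proof.

\begin{lemma}\label{Lproj}
Let $A\subset\PP^m$ be a countable union of locally closed complex submanifolds
of dimension at most $p$. There is a linear subspace $\Lambda$ of dimension
$r-1$, disjoint from $A$, such that the projection from $\Lambda$ is constant on
no germ of complex curve contained in $A$. If $A\subset\C^m$, then $\Lambda$ can
be taken in the hyperplane at infinity $H$.
\end{lemma}

\begin{proof}
Let $A'$ be one of the submanifolds. Consider the pairs $(x,L)$, where $x\in A'$
and $L$ is a line through $x$ whose germ at $x$ lies in $A'$. They form an
analytic set, which we cover by countably many connected manifolds. Over each of
these, the lines $L$ form a $\PP^1$-bundle with a natural map to $\PP^m$. This map
sends a nonempty open set into $A'$, so it has rank at most $p<m$ everywhere. If
$A\subset\C^m$, the lines are transverse to $H$, so the map has rank at most
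$p-1<m-1$ along the section at infinity.

Hence almost every point $c$ of $\PP^m$, respectively of $H$, lies neither in $A$
nor on any of these lines. By Baire's theorem, the projection from $c$ contracts
no germ of curve in $A$. The image of $A$ is a set of the same kind in
$\PP^{m-1}$, respectively $\C^{m-1}$. We conclude by performing this step $r$
times.
\end{proof}

\noindent\textbf{Reduction to additive problems.}
Fix $t_0\in\R^n$. Refining the cover does not change the solutions. So, near
$\{t_0\}\times\PP^m$, we may assume that the cocycle is represented by a cocycle
of families $Z_{\alpha\beta}$ defined near
$\overline D\times(\overline V_\alpha\cap\overline V_\beta)$. Here $D\subset\C^n$
is a polydisc centred at $t_0$, and $(V_\alpha)$ is a finite open cover of $\PP^m$
such that each $(\overline D\cap\R^n)\times\overline V_\alpha$ lies in a member of
the original cover. We can now speak of solutions, made of families, on open
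subsets of $D\times\PP^m$. By compactness, a solution over a real neighbourhood of
$t_1\in D\cap\R^n$ gives a solution on $D'\times\PP^m$ for a small polydisc
$D'\ni t_1$.

Let $\A$ be the union of the compact sets
$|Z_{\alpha\beta}|\cap\bigl(\overline D\times(\overline V_\alpha\cap\overline V_\beta)\bigr)$.
Outside $\A$, zero is a solution. Apply Lemma~\ref{Lproj} to
$\bigcup|Z_{\alpha\beta}|_{t_0}$, with $\Lambda\subset H$ if $Y=\C^m$. Shrink $D$
so that $\A\subset\overline D\times(Y\setminus\Lambda)$. Choose homogeneous
coordinates $[\zeta:w]$, $\zeta\in\C^{p+1}$, $w\in\C^r$, with
$\Lambda=\{\zeta=0\}$. The projection $\ell[\zeta:w]=[\zeta]$ identifies
$\PP^m\setminus\Lambda$ with the bundle $\OO(1)^{\oplus r}$ over $\PP^p$. We use
multigraphs in this bundle. Their moments of index $a$ are sections of
$\OO(|a|)$.

For a point of $\PP^p$, the fibre of $\ell$ meets $\A_{t_0}$ in a finite set.
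Surround the points of this set by disjoint open sets
$W_\nu\subset V_{\gamma_\nu}$. If $D$ and a coordinate ball $O$ about the given
point are small enough, then
\begin{equation}\label{incl}
\A\cap(\overline D\times\Lambda)=\emptyset,\qquad
\A\cap\bigl(\overline D\times\ell^{-1}(\overline O)\bigr)
\subset\overline D\times\bigcup_\nu W_\nu .
\end{equation}
The solutions $(Z_{\alpha\gamma_\nu})_\alpha$ on $D\times W_\nu$ and the zero
solution outside $\A$ then glue to a solution on $D\times\ell^{-1}(O)$, supported
in $\A$.

Cover $\PP^p$ by finitely many such balls $O_i$, with a common $D$, and call
$Z^i$ the corresponding solutions. The families $C_{ij}=Z^i-Z^j$ are supported in
$\A$, so they are multigraphs over $D\times(O_i\cap O_j)$. Their moments are
additive cocycles. Since $H^1(D\times\PP^p,\OO(k))=0$ for $k\geq0$, there are
holomorphic sections $G_i^a$ of $\OO(|a|)$ on $D\times O_i$ such that
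\begin{equation}\label{add}
G_i^a-G_j^a=C_{ij}^a .
\end{equation}
The conditions \eqref{incl} are stable under small changes of the homogeneous
coordinates. So $\Lambda$ can be moved slightly without shrinking $D$.

\begin{lemma}\label{Lred}
\emph{(a)} If multigraphs $C_i$ over $D\times O_i$ satisfy $C_i-C_j=C_{ij}$, then
the $Z^i-C_i$ define a solution on $D\times\PP^m$ which vanishes near
$D\times\Lambda$.

\emph{(b)} Let $D'\subset D$ be a polydisc, and let $Z'$ be a solution on
$D'\times\PP^m$ which vanishes near $D'\times\Lambda$. Then $Z^i-Z'$ is a
multigraph over $D'\times O_i$. Its moments are $G_i^a+P^a$, where $P^a$ is a
homogeneous polynomial of degree $|a|$ in $\zeta$, independent of $i$, with
coefficients in $\OO(D')$.
\end{lemma}

\begin{proof}
(a) The $Z^i-C_i$ glue on $D\times(\PP^m\setminus\Lambda)$. The result vanishes
near $D\times\Lambda$ by properness, and we extend it by zero.

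(b) The support of $Z^i-Z'$ avoids a neighbourhood of $D'\times\Lambda$, so it is
proper over $D'\times O_i$. By \eqref{add}, the differences $(Z^i-Z')^a-G_i^a$ glue
to a section of $\OO(|a|)$ on $D'\times\PP^p$.
\end{proof}

\begin{lemma}\label{Laff}
If $Y=\C^m$, there is a solution on $\R^n\times\PP^m$ which vanishes outside a
compact subset of $\R^n\times\C^m$.
\end{lemma}

\begin{proof}
Call a solution on $B\times\PP^m$ bounded if it vanishes near $B\times H$. Two
bounded solutions coincide, because $\C^m$ contains no compact analytic set of
dimension $p$. Let $\mathcal B$ be the open set of real parameters near which a
bounded solution exists. It contains all large $t$, where the bounded solution is
zero. It suffices to prove that $\mathcal B$ is closed.

Carry out the reduction at $t_0\in\overline{\mathcal B}$, with $H=\{\zeta_0=0\}$.
There are a polydisc $D'\subset D$, a neighbourhood $V$ of $H$ with
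$\A\cap(\overline D\times V)=\emptyset$, and a solution $Z'$ on $D'\times\PP^m$
which vanishes on $D'\times V$. The set $V$ contains $\ell^{-1}(O_\infty)$ for some
neighbourhood $O_\infty$ of $\{\zeta_0=0\}$ in $\PP^p$. By Lemma~\ref{Lred}(b),
\begin{equation}\label{mom}
G_i^a+P^a=0\quad\text{on }D'\times(O_i\cap O_\infty).
\end{equation}
So the coefficients of $P^a$ are linear combinations of Taylor coefficients of
some $G_i^a(t,\cdot)$ at a fixed point. They therefore extend holomorphically to
$D$, and \eqref{mom} persists over $D$.

The sections $G_i^a+P^a$ are now holomorphic on $D\times O_i$, and they are the
moments of a multigraph over $D'\times O_i$. By Lemma~\ref{Lalg} they are the
moments of a multigraph $C_i$ over $D\times O_i$. We have $C_i-C_j=C_{ij}$ by
\eqref{add}, and $C_i=0$ over $O_\infty$ by \eqref{mom}. Lemma~\ref{Lred}(a) gives
a bounded solution near $t_0$.
\end{proof}

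Lemma~\ref{Laff} gives a filling $X$ with bounded support. It has finite mass,
and so do its sections, since locally $X=X_\alpha-Z_\alpha$. The converse
implication of Theorem~\ref{T1} is trivial, and the comparison with local
fillings is Lemma~\ref{Lrem}.

If $X'$ is another filling of finite mass, then by \eqref{hs} almost every
section of $X-X'$ is a holomorphic $p$-chain of $\C^m$ of finite mass. Such a chain
is zero by Lelong's lower bound for the volume. So $X=X'$ by \eqref{ae}.

Finally, let $T=[M]$ with $M$ a connected $C^1$ submanifold. Let $X'$ be the
Levi-flat chain obtained by keeping one connected component of $|X|$ and
replacing all multiplicities by $1$. It is a rectifiable current, so
$\partial X'$ is an integral flat cycle of dimension $\dim M$ supported in $M$. By
the constancy theorem~\cite[4.1.31]{F}, $\partial X'=c[M]$ with $c\in\mathbb Z$.
The uniqueness argument gives $X'=cX$. Hence $|X|$ is connected and $c=\pm1$.
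This proves Theorem~\ref{T1}.

\subsection{Proof of Corollary~\ref{C2}}

Locally $M$ divides the annulus $N$ into two sides $N^\pm$, which we label so
that $[N^+]$ is a filling. In case (b), Theorem~\ref{T1} applies. In case (a), the
difference of two of these fillings is a locally constant multiple of $[N]$. It
is therefore a Levi-flat chain, and Lemma~\ref{Lrem} is not needed. The rest of
the proof above uses $\HH^{2p}(M_t)=0$ only for almost every $t$, which holds for
any $C^1$ submanifold of dimension $n+2p-1$.

Near a point of $M$ we can now write $X=[N^+]+k[N]+Z$, where $k\in\mathbb Z$ and
$Z$ is a Levi-flat chain which does not have $N$ as a component. The
multiplicities of $X$ on the two sides are $k+1$ and $k$. Since $X=\pm[\X]$,
exactly one of them is nonzero. This gives the description of $\overline\X$.

It remains to see that $M\cap|Z|$ is $\HH^{n+2p-1}$-null in case (b). In
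coordinates $(t,\zeta)\in B\times O$ on $N$, the set $N\cap|Z|$ lies in the zero
set of a nonzero holomorphic function $f(t,\zeta)$. Let $\Theta$ be the set of
$t\in B$ with $f(t,\cdot)\equiv0$. It is real analytic of dimension at most $n-1$.
So $M\cap(\Theta\times O)$ is $\HH^{n+2p-1}$-null, by \eqref{star} and Fubini's
theorem. The rest of the zero set has dimension at most $n+2p-2$. This proves
Corollary~\ref{C2}.

\subsection{Proof of Theorem~\ref{T3}}

\subsubsection{Proof of (i) and (ii)}

We argue with an arbitrary cocycle of Levi-flat chains whose supports lie in a
compact subset of $\R^n\times\PP^m$. Let $\mathcal B$ be the set of points of
$\R^n$ having a neighbourhood $B$ such that a solution exists on
$(B\setminus\Sigma)\times\PP^m$, with $\Sigma$ as in (i). This set is open and
contains all large $t$. We prove that it is closed.

Carry out the reduction at $t_0\in\overline{\mathcal B}$. There is a solution
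$Z'$ over a polydisc $D'\subset D$. A generic subspace of dimension $r-1$ misses
the supports of the $Z'_\alpha$ over the centre of $D'$. After moving $\Lambda$
slightly and shrinking $D'$, we may thus apply Lemma~\ref{Lred}(b). The
polynomials $P^a$ it provides need not extend to $D$, because any family of
algebraic cycles over $D'$ can be added to $Z'$. We replace them as follows. Let
$K$ be the fraction field of $\OO(D)$, and $\overline K$ its algebraic closure.

\begin{lemma}\label{Lnull}
There are an integer $e\geq1$ and homogeneous polynomials $Q^a\in K[\zeta]$ of
degree $|a|$ such that, for every $i$, the sections $eG_i^a+Q^a$ satisfy the
hypothesis of Lemma~\ref{Lalg} on $D\times O_i$.
\end{lemma}

\begin{proof}
We use affine coordinates, still written $\zeta$, on $O_1$. Replace $D'$ by a
suitable smaller polydisc. For $t\in D'$ and $\zeta$ near a point
$\zeta^*\in O_1$, we then have
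\begin{equation}\label{sheets}
G_1^a+P^a=\sum_{j=1}^\rho k_j\,x_j(t,\zeta)^a\quad\text{for all }a,
\end{equation}
where the $k_j$ are nonzero integers and the $x_j$ are holomorphic maps with
pairwise distinct values.

Polynomials take arbitrary $1$-jets at distinct points. So the map
$(x_j)\mapsto(\sum k_jx_j^a)_a$ has injective differential wherever the $x_j$ are
distinct. Shrinking $D'$ again, we choose a set $I$ of $r\rho$ indices $a$ whose
Jacobian determinant $J(t)$ at $(x_j(t,\zeta^*))_j$ does not vanish on $D'$. Let
$R\subset\OO(D')$ be the $\OO(D)$-algebra generated by $1/J$, the coordinates of
the $x_j(\cdot,\zeta^*)$, and the coefficients of the $P^a$ with $a\in I$. It is
finitely generated. (If $\rho=0$, take $R=\OO(D)$.)

Differentiate the equations \eqref{sheets} with $a\in I$ repeatedly in $\zeta$,
and use Cramer's rule. By induction, all Taylor coefficients of the $x_j$ at
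$\zeta^*$ lie in $R$. By \eqref{sheets}, so do the coefficients of \emph{every}
$P^a$. Thus \eqref{sheets} is an identity in $R[[\zeta-\zeta^*]]$.

By the Nullstellensatz, the quotient of $K\otimes_{\OO(D)}R$ by a maximal ideal is
a finite extension of $K$, say of degree $e$. Its embeddings in $\overline K$ give
homomorphisms of $\OO(D)$-algebras $\phi_1,\dots,\phi_e:R\to\overline K$ whose sum
takes values in $K$. Apply them coefficientwise and put
$Q^a=\sum_\nu\phi_\nu(P^a)$. Then
\[
eG_1^a+Q^a=\sum_{\nu,j}k_j\,\phi_\nu(x_j)^a
\quad\text{in }\overline K[[\zeta-\zeta^*]].
\]
Taylor expansion embeds the fraction field of $\OO(D\times O_1)$ in that of
$\overline K[[\zeta-\zeta^*]]$. This proves the lemma for $i=1$.

Suppose that the conclusion holds for $j$ and that $O_i$ meets $O_j$. By
\eqref{add} and Lemma~\ref{Lalg}, the $eG_i^a+Q^a$ are the moments of a multigraph
over a nonempty open subset of $D\times O_i$. So the conclusion holds for $i$.
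Since $\PP^p$ is connected, it holds for all $i$.
\end{proof}

Let $C_i$ be the closure in $D\times\ell^{-1}(O_i)$ of the multigraph with moments
$eG_i^a+Q^a$. By \eqref{add}, $C_i-C_j=eC_{ij}$. So the chains $eZ^i_\alpha-C_i$
glue to a holomorphic chain $Z^\sharp_\alpha$ on
$D\times(V_\alpha\setminus\Lambda)$.

The sets $O_i\times\PP^r$ cover the blow-up of $\PP^m$ along $\Lambda$, and $C_i$
has analytic closure in $D\times O_i\times\PP^r$. Moreover $Z^i=0$ near
$D\times\Lambda$. By Remmert's proper mapping theorem, $Z^\sharp_\alpha$ therefore
extends by closure to $D\times V_\alpha$, and
\[
Z^\sharp_\alpha-Z^\sharp_\beta=eZ_{\alpha\beta}.
\]
Replace each multiplicity of $Z^\sharp_\alpha$ by its remainder modulo $e$ in
$\{0,\dots,e-1\}$. The resulting chains agree on overlaps, so they define a chain
$Z^\flat$ on $D\times\PP^m$. The chains $Z_\alpha=(Z^\sharp_\alpha-Z^\flat)/e$ have
integer multiplicities and satisfy $Z_\alpha-Z_\beta=Z_{\alpha\beta}$.

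Consider the points at which the fibre of $|Z_\alpha|$ over $D$ has dimension
greater than $p$. This condition does not depend on $\alpha$, since the
$Z_{\alpha\beta}$ are families. So these points form an analytic subset $E$ of
$D\times\PP^m$. By construction, every component of $Z_\alpha$ has generic rank
$n$ over $D$, whence $\dim E\leq n+p-1$. The fibres of $E$ have dimension at least
$p+1$ at each of their points. Its projection in $D$ is therefore analytic of
dimension at most $n-2$. Over the complement of this projection, $(Z_\alpha)$ is a
solution. Thus $t_0\in\mathcal B$, and (i) is proved.

For (ii), restrict the cocycle, by intersection, to a real line through $t$. This
does not change its sections. The case $n=1$ gives holomorphic $p$-chains
$Z_{\alpha,t}$ with $Z_{\alpha,t}-Z_{\beta,t}=X_{\alpha,t}-X_{\beta,t}$. The chains
$X_{\alpha,t}-Z_{\alpha,t}$ glue to a chain of finite mass with boundary $T_t$.

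\subsubsection{Proof of (iii)}

Only one implication needs proof. Suppose that $T$ is homologous to zero. By (i),
there are $s_0<\dots<s_l$ with $M\subset(s_0,s_l)\times\PP^m$, and fillings $X^k$
over neighbourhoods of $[s_{k-1},s_k]$ for $1\leq k\leq l$. Put $X^0=0$.

By Lemma~\ref{Lrem}, $X^{k+1}-X^k$ is a Levi-flat chain near
$\{s_k\}\times\PP^m$. Its section at $s_k$ is an algebraic cycle. Subtracting the
corresponding constant family from $X^{k+1}$, successively for $k=0,\dots,l-1$,
we make all these sections zero.

A Levi-flat chain $Z$ satisfies $\partial(\mathbf 1_{t<s}Z)=\{s\}\times Z_s$. This
holds for almost every $s$ by slicing, hence for every $s$ by continuity. So
\[
X'=\sum_{k=1}^l\mathbf 1_{s_{k-1}<t<s_k}X^k
\quad\text{satisfies}\quad
\partial X'=T+\{s_l\}\times\Gamma,
\]
where $\Gamma$ is the section of $X^l$ at $s_l$. The algebraic cycle $\Gamma$ is
homologous to zero, so it has degree zero.

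Choose a centre $\Lambda$ disjoint from $|\Gamma|$. Then $\Gamma$ is a multigraph
over $\PP^p$. Multiplying $w$ by $s_l+1-t$ gives a family $Z$ with moments
$(s_l+1-t)^{|a|}\Gamma^a$. Its section at $s_l$ is $\Gamma$. Its section at
$s_l+1$ is zero, because $\Gamma^0=\deg\Gamma=0$. The current
$X=X'+\mathbf 1_{s_l<t<s_l+1}Z$ has the required properties. This proves
Theorem~\ref{T3}.

\subsection{Examples}\label{Sex}

Here $n=p=1$, and $\mathbb S=\{t^2+|z|^2=1\}\subset\R\times\C$. If a surface
$M\subset\R\times\C^2$ has a bounded filling, then $\int_{M_t}w\,dz=0$ for almost
every $t$.

\medskip\noindent\textbf{1.} \emph{An annulus is not necessary.} The lacunary
series $f(z)=\sum_k e^{-\sqrt{k!}}z^{k!}$ is $C^\infty$ on the closed unit disc and
extends across no point of the circle. The graph of $f$ over $\mathbb S$ is filled
by its graph over the ball. It lies in no annulus near any point with $t=0$.

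\medskip\noindent\textbf{2.} \emph{Local fillings missing at two points.} The
graph $w=\bar z$ over $\mathbb S$ lies in the Levi-flat set $\{zw=1-t^2\}$, which
is an annulus except at $(\pm1,0,0)$. But $|\int_{M_t}w\,dz|=2\pi(1-t^2)$. In
particular, lying in a singular Levi-flat set is not sufficient.

\medskip\noindent\textbf{3.} \emph{Smooth dependence on $t$} (compare
\cite[\S6]{LNR1}). Let $0\neq\chi\in C_c^\infty(-1,1)$. The graph $w=\chi(t)/z$ over
$\mathbb S$, with $w=0$ near the poles, lies in a $C^\infty$ annulus. But
$|\int_{M_t}w\,dz|=2\pi|\chi(t)|$.

\medskip\noindent\textbf{4.} \emph{Failure of \eqref{star} at two values.} Let
$\Omega\subset(0,1)\times\C$ be a bounded convex domain with $C^\infty$ boundary
which contains $(0,1)\times\{|z|<1\}$. Put $\chi(t)=e^{-1/(t-t^2)}$. The function
$\chi(t)/z$, taken to be zero for $t=0,1$, is $C^\infty$ on $\partial\Omega$. Its
graph $M$ satisfies \eqref{star} for $t\neq0,1$. Near points with $z\neq0$ it is
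filled by the graph of $\chi(t)/z$ over $\Omega$. Near the two other points it is
filled by $\Omega\times\{0\}$. But again $|\int_{M_t}w\,dz|=2\pi\chi(t)$.

\medskip\noindent\textbf{5.} \emph{Exceptional fibres in $\PP^2$.} Let $L,L'$ be
distinct lines, with height functions $h:L\to[0,1]$ and $h':L'\to[2,3]$. Put
\[
X=[\{z\in L,\ t>h(z)\}]-[\{z\in L',\ t>h'(z)\}],\qquad T=\partial X.
\]
The cycle $T$ is locally fillable, satisfies \eqref{star} and is homologous to
zero. By Lemma~\ref{Lrem}, a compactly supported filling would differ from $X$ by
a Levi-flat chain on $\R\times\PP^2$ which is zero for $t\ll0$ and nonzero for
$t\gg0$. This is impossible, because the support of such a chain has open and
closed projection in $\R$.

\medskip\noindent\textbf{6.} \emph{A Hopf surface.} We adapt the classical
counterexample to Hartogs extension of maps. The map $(t,z)\mapsto(t,[t,z])$
embeds a thin shell about $\mathbb S$ as an annulus of
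$\R\times\bigl((\C^2\setminus0)/2^{\mathbb Z}\bigr)$. Let $M$ be the image of
$\mathbb S$. Then $M_0$ is a nonseparating circle in the elliptic curve
$E=\C^*/2^{\mathbb Z}$. A holomorphic chain bounded by $M_0$ would have constant
multiplicity on the connected set $E\setminus M_0$. By \cite{HS}, that multiplicity
would also jump by one across $M_0$. So there is no such chain.

\medskip\noindent\textbf{7.} \emph{Singularities of the filling.} Put
$\varphi(s)=s+1/s$, $\psi(s)=s-1/s$, and
\[
\Psi(t,s)=(t,\varphi(s),t\psi(s)),\qquad
\Omega=\{t^2+(\log|s|-1)^2<4\}\subset\R\times\C^* .
\]
The map $\Psi$ identifies only the points $(0,s)$ and $(0,1/s)$, and it is an
immersion except at $(0,\pm1)$. It therefore embeds a neighbourhood of the torus
$\partial\Omega$ as an annulus. So $M=\Psi(\partial\Omega)$ satisfies the
hypotheses of \cite[Th.~3]{HM}, and $\X=\Psi(\Omega)\setminus M$.

Near $x=(0,2,0)$ we have $\X=\{w^2=t^2(z^2-4)\}$. Two branches of $\X$ cross at each
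nearby point $y=(0,z,0)\neq x$. So the singular set of $\X$ has dimension $2>n$.

If a real analytic germ at $x$ vanishes on $\X$, its complexification vanishes at
\[
(t,z,\bar z,w,\bar w)=(t,\varphi(s),\varphi(\sigma),t\psi(s),t\psi(\sigma))
\]
for all $(t,s,\sigma)$ near $(0,1,1)$. Write $y=\Psi(0,s_0)$. The function
$\operatorname{Im}(w/\sqrt{z^2-4})$ vanishes on $\X$ near $y$. For $(s,\sigma)$ near
$(s_0,1/\bar s_0)$, its complexification equals $\pm it$ at the points above.
Hence generators of the ideal of $\X$ at $x$ do not generate its ideal at $y$, and
$\X$ is not coherent.

\end{document}
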